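\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uE}{u_{\mathrm E}}
\newcommand{\pE}{p_{\mathrm E}}
\newcommand{\Ub}{\bar U}
\newcommand{\Vb}{\bar V}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Dissipation near the outflow boundary]
{A short proof of the energy dissipation bounds near an outflow boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider incompressible flow in a bounded domain with injection and suction
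at the walls. Yang, Martinez, Mazzucato and Vasseur proved that, as the
viscosity $\nu$ vanishes, Leray--Hopf solutions dissipate energy at a rate of
order $\Ub\Vb^2$, where $\Ub$ measures the suction and $\Vb$ the slip of the
Euler flow along the outflow wall. They also proved that a fixed fraction of the
dissipation occurs within distance $\nu/\Ub$ of that wall. We give an elementary
proof of their theorem under the same hypotheses. Boundary regularity theory for
the Stokes system and the Calder\'on--Zygmund decomposition are replaced by one
explicit test field, obtained by collapsing a thin layer onto the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When fluid is sucked out through a wall along which the inviscid flow slips,
viscous dissipation persists as the viscosity goes to zero. This was established
for weak solutions in general domains by Yang, Martinez, Mazzucato and Vasseur
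\cite{YMMV}. The purpose of this paper is to derive their result from the weak
formulation, the energy inequality and Poincar\'e's inequality in a thin layer.

Let $d\in\{2,3\}$, and let $\Omega$ be a smooth bounded domain in $\mathbb R^d$
or a periodic channel of finite height. In the second case all functions,
including pressures, are periodic. The boundary $\Gamma=\partial\Omega$ has outer
unit normal $n$ and consists of two disjoint, nonempty, closed parts $\Gamma^+$
and $\Gamma^-$. We prescribe a boundary velocity
$U\in C^1([0,T];C^2(\Gamma))$ with zero total flux, such that
\[
U\cdot n<0\ \text{ on the inflow part }\Gamma^+,\qquad
U\cdot n>0\ \text{ on the outflow part }\Gamma^-.
\]
The inviscid flow is a classical solution $\uE\in C^1([0,T]\times\bar\Omega)$ of
the Euler system
\begin{equation}\label{eq:euler}
\begin{cases}
\partial_t\uE+\uE\cdot\nabla\uE+\nabla\pE=0,\quad \dv\uE=0
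 &\text{in }(0,T)\times\Omega,\\
\uE=U&\text{on }(0,T)\times\Gamma^+,\\
\uE\cdot n=U\cdot n&\text{on }(0,T)\times\Gamma^-,\\
\uE|_{t=0}=\uE^0&\text{in }\Omega.
\end{cases}
\end{equation}
The viscous flows are Leray--Hopf solutions (see Section~\ref{sec:LH}) of the
Navier--Stokes system
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_tu_\nu+u_\nu\cdot\nabla u_\nu+\nabla p_\nu=\nu\Delta u_\nu,\quad
\dv u_\nu=0&\text{in }(0,T)\times\Omega,\\
u_\nu=U&\text{on }(0,T)\times\Gamma,\\
u_\nu|_{t=0}=u_\nu^0&\text{in }\Omega,
\end{cases}
\end{equation}
where the data $u_\nu^0$ are divergence free and tend to $\uE^0$ in $L^2(\Omega)$
as $\nu\to0$. The boundary values of the two flows thus differ only on
$\Gamma^-$, and only in the tangential direction.

For impermeable no-slip walls, Kato \cite{Kato} showed that convergence to the
Euler flow in the energy norm is equivalent to the vanishing of the dissipation
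in a layer of width proportional to $\nu$; see \cite{MM} for a survey. In the
same setting, Vasseur and Yang \cite{VY23,VY24} bounded the limiting distance
between the two flows unconditionally, by means of an estimate on the boundary
vorticity.

For permeable walls, Temam and Wang \cite{TW} justified a boundary layer
expansion in a channel with normal injection and suction, and Gie, Hamouda and
Temam \cite{GHT} treated curved domains. Mazzucato, Wang and Wei \cite{MWW}
allowed oblique directions, for smooth compatible data and short times. Doering,
Spiegel and Worthing \cite{DSW} studied the dissipation rate of a shear layer
with constant suction. The theorem of \cite{YMMV} stands apart in that it needs
only a $C^1$ Euler flow and $L^2$ convergence of the initial data.

To state it, set
\[
S=|\Gamma^-|,\qquad
\Ub=\norm{U}_{L^\infty((0,T)\times\Gamma^-)},\qquad
\Vb=\norm{\uE-U}_{L^\infty((0,T)\times\Gamma^-)},
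\]
and let $\beta,\gamma,K$ be positive numbers with $\Vb\le\beta\Ub$ and
\begin{equation}\label{eq:hyp}
\begin{gathered}
\exp\Big(2\int_0^T\norm{\nabla\uE}_{L^\infty(\Omega)}\dd t\Big)\le K,\\
\int_0^T\!\!\int_{\Gamma^-}|\uE-U|^2\,U\cdot n\dd\sigma\dd t
\ge\gamma ST\Ub\Vb^2 .
\end{gathered}
\end{equation}
We write $\Gamma_\delta$ and $\Gamma^\pm_\delta$ for the sets of points of
$\Omega$ at distance less than $\delta$ from $\Gamma$ and from $\Gamma^\pm$.

\begin{theorem}[{\cite[Theorem 1.1]{YMMV}}]\label{thm:main}
Let $T>0$, let $\uE\in C^1([0,T]\times\bar\Omega)$ solve \eqref{eq:euler}, and
let $u_\nu$ be any Leray--Hopf solutions of \eqref{eq:NS}. There are
$c_1,c_2>0$, depending only on $\beta$, $\gamma$ and $K$, such that
\begin{align*}
c_1ST\Ub\Vb^2
&\le\liminf_{\nu\to0}\int_0^T\!\!\int_{\Gamma^-_{\nu/\Ub}}
 \nu|\nabla u_\nu|^2\dd x\dd t\\
&\le\limsup_{\nu\to0}\int_0^T\!\!\int_\Omega\nu|\nabla u_\nu|^2\dd x\dd t
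\le c_2ST\Ub\Vb^2
\end{align*}
and
\[
\limsup_{\nu\to0}\norm{u_\nu-\uE}^2_{L^\infty(0,T;L^2(\Omega))}
\le c_2ST\Ub\Vb^2 .
\]
\end{theorem}

As in \cite{YMMV}, a relative energy inequality reduces the theorem to a bound on
the work of the wall stress against the slip $V=\uE-U$. There the stress is
treated as a function on the wall. Its existence comes from maximal regularity
for the Stokes system. It is then estimated by a local rescaling argument based
on \cite{VY23,VY24}, a Calder\'on--Zygmund decomposition and Lorentz space
duality, with separate arguments on three ranges of time.

Here we define the work as the error made by inserting $V$ into the weak
formulation of \eqref{eq:NS}. This error is unchanged if we subtract from $V$ a
genuine test field $W$. We choose $W$ equal to $V$ outside a layer of width
$\delta\le\nu/\Ub$. What remains is an integral over the layer, which the
inequalities of Poincar\'e and Cauchy--Schwarz control.

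The one obstacle is that $V$ is only $C^1$. The usual explicit correctors, such
as those of \cite{TW,MWW}, contain tangential derivatives of $V$, so their
gradients require two derivatives of the Euler flow. We instead take for $W$ the
Piola transform of $V$ under a map that collapses part of the layer onto the
wall. This field is given by a single determinant and costs no derivative. It
requires no vector potential, partition of unity or flattening of the boundary.

\begin{remark}
The ingredients have earlier sources. The relative energy inequality and the way
both bounds are drawn from it follow \cite{YMMV}. Correcting the Euler flow in a
layer of width $O(\nu)$ is Kato's idea \cite{Kato}. Tuning the width so that the
dissipation absorbs the quadratic term is the background flow method of Hopf
\cite{Hopf} and of Doering and Constantin \cite{DC}; see also \cite{Wang,DSW}.
The wall stress is studied through test functions in \cite{BT,QE}. The Piola
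transform is classical, and pullbacks are used in \cite{EG}, following earlier
work on finite elements, to build compactly supported approximations that commute
with the divergence. Our contribution is the observation that these tools, with
the collapsing map of Section~\ref{sec:cutoff}, suffice for
Theorem~\ref{thm:main}. No result of the papers cited is used in the proof.
\end{remark}

Section~\ref{sec:prelim} defines the boundary work and proves the relative energy
inequality. The test field is constructed in Section~\ref{sec:cutoff} and used in
Section~\ref{sec:work} to estimate the work. Theorem~\ref{thm:main} follows in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of
$L^2(\Omega)$. As in \cite{YMMV}, we take $U$ to be extended to a divergence-free
field in $C^1([0,T];C^2(\bar\Omega))$. We drop the index $\nu$ and set
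\[
u=u_\nu,\qquad v=u-U,\qquad V=\uE-U,\qquad w=u-\uE=v-V.
\]
Then $V\in C^1([0,T]\times\bar\Omega)$ is divergence free, and
\begin{equation}\label{eq:V}
V\cdot n=0\ \text{ on }\Gamma,\qquad V=0\ \text{ on }\Gamma^+,\qquad
|V|\le\Vb\ \text{ on }\Gamma^-.
\end{equation}

The letter $c$ denotes absolute constants. The letter $C$ denotes constants that
may depend on $\Omega$, $T$, $U$, $\uE$ and $\beta$, but not on $\nu$, on $t$, or
on the parameters $\delta$, $a$, $\theta$ below. We always take $\nu\le1$ so small
that $\norm{u_\nu^0-\uE^0}\le1$ and $\nu/\Ub\le\delta_0$, where
$\delta_0=\delta_0(\Omega)$ is fixed in Section~\ref{sec:cutoff}.

\subsection{Leray--Hopf solutions and the boundary work}\label{sec:LH}

Put $G=\partial_tU+u\cdot\nabla U$, so that $|G|\le C(1+|v|)$. A
\emph{Leray--Hopf solution} is a distributional solution $u$ of \eqref{eq:NS}
such that
\[
v\in C_{\mathrm w}([0,T];L^2(\Omega))\cap L^2(0,T;H_0^1(\Omega))
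\]
and, for every $t\in[0,T]$,
\begin{equation}\label{eq:EI}
\tfrac12\norm{v}^2\Big|_0^t
+\int_0^t\big[\nu(\nabla u,\nabla v)+(G,v)\big]\dd s\le0 .
\end{equation}
Substituting $u=v+U$ and writing $(\nabla U,\nabla v)=-(\Delta U,v)$ shows that
this is the energy inequality required in \cite{YMMV}. We have
$2(\nabla u,\nabla v)\ge\norm{\nabla u}^2-\norm{\nabla U}^2$ and
$|(G,v)|\le C(1+\norm{v}^2)$. Hence \eqref{eq:EI} and Gr\"onwall's lemma give
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\norm{v}^2+\nu\int_0^T\norm{\nabla u}^2\dd s\le C .
\end{equation}

For a vector field $\varphi\in C^1([0,T]\times\bar\Omega)$ and $t\in[0,T]$, define
\begin{equation}\label{eq:Lambda}
\Lambda_t(\varphi)=(v,\varphi)\Big|_0^t
+\int_0^t\big[\nu(\nabla u,\nabla\varphi)
-(v,\partial_t\varphi+u\cdot\nabla\varphi)+(G,\varphi)\big]\dd s .
\end{equation}
This is a linear functional, continuous in the $C^1$ norm. The weak formulation
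of \eqref{eq:NS} says that
\begin{equation}\label{eq:weak}
\Lambda_t(\varphi)=0\quad\text{if $\dv\varphi=0$ and $\varphi$ vanishes near
$[0,T]\times\Gamma$.}
\end{equation}
Indeed, for such $\varphi$, integrating by parts in $(G,\varphi)$ turns
$\Lambda_t(\varphi)=0$ into
\[
(u,\varphi)\Big|_0^t+\int_0^t\big[\nu(\nabla u,\nabla\varphi)
-(u,\partial_t\varphi+u\cdot\nabla\varphi)\big]\dd s=0 .
\]
For smooth $\varphi$ this holds because $u$ is a weakly continuous distributional
solution, and the $C^1$ case follows by mollification.

If $u$ is smooth, integration by parts gives
$\Lambda_t(V)=\nu\int_0^t\int_{\Gamma^-}\partial_nu\cdot V\dd\sigma\dd s$. We
therefore call $\Lambda_t(V)$ the \emph{boundary work}, but we shall only use the
definition \eqref{eq:Lambda}.

\subsection{The distance to the Euler solution}

Let
\[
F(t)=\int_0^t\!\!\int_{\Gamma^-}|V|^2\,U\cdot n\dd\sigma\dd s\ge0 .
\]

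\begin{lemma}\label{lem:rel}
For every $t\in[0,T]$,
\begin{align*}
&\norm{w(t)}^2+\nu\int_0^t\norm{\nabla u}^2\dd s+F(t)\\
&\qquad\le\norm{w(0)}^2+C\nu
+2\int_0^t\norm{\nabla\uE}_{L^\infty(\Omega)}\norm{w}^2\dd s+2|\Lambda_t(V)| .
\end{align*}
\end{lemma}

\begin{proof}
Since $\dv u=0$, $u=U$ on $\Gamma$ and $V=0$ on $\Gamma^+$, the divergence theorem
gives
\[
\tfrac12\norm{V}^2\Big|_0^t+\tfrac12F(t)
-\int_0^t(V,\partial_tV+u\cdot\nabla V)\dd s=0 .
\]
Add this to \eqref{eq:EI} and subtract \eqref{eq:Lambda} with $\varphi=V$. As
$w=v-V$, the result is
\[
\tfrac12\norm{w}^2\Big|_0^t+\tfrac12F(t)
+\int_0^t\big[\nu(\nabla u,\nabla w)
+(w,G+\partial_tV+u\cdot\nabla V)\big]\dd s\le-\Lambda_t(V).
\]
By the Euler equation,
\[
G+\partial_tV+u\cdot\nabla V=\partial_t\uE+u\cdot\nabla\uE
=w\cdot\nabla\uE-\nabla\pE .
\]
Here $\nabla\pE$ is continuous on $\bar\Omega$, and $(w,\nabla\pE)=0$ because $w$
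is divergence free and tangent to $\Gamma$. To conclude, use
$|(w,w\cdot\nabla\uE)|\le\norm{\nabla\uE}_{L^\infty(\Omega)}\norm{w}^2$ and
$2(\nabla u,\nabla w)\ge\norm{\nabla u}^2-\norm{\nabla\uE}^2$.
\end{proof}

\section{A divergence-free cutoff near the boundary}\label{sec:cutoff}

The construction is easiest to see for a flat wall $\{x_d=0\}$. Write
$V=(V',V_d)$, and let $q\ge0$ be a smooth function with $q(s)=0$ near $s=0$ and
$q(s)=s$ for $s\ge\delta$. The field
\[
W(x',x_d)=\big(q'(x_d)\,V'(x',q(x_d)),\ V_d(x',q(x_d))\big)
\]
is divergence free and equals $V$ for $x_d\ge\delta$. It vanishes near the wall,
because $V_d(x',0)=0$. We now write this formula for a curved wall.

Let $\rho=\dist(\cdot,\Gamma)$. Since $\Gamma$ is smooth and compact, we can fix
$\delta_0>0$ with the following properties. The map $(\xi,s)\mapsto\xi-sn(\xi)$ is
a diffeomorphism of $\Gamma\times[0,\delta_0)$ onto $\Gamma\cup\Gamma_{\delta_0}$,
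with Jacobian between $\frac12$ and $2$. On this set $\rho$ is smooth,
$|\nabla\rho|=1$, $\delta_0|\nabla^2\rho|+\delta_0^2|\nabla^3\rho|\le1$, and
$\pi(x)=x-\rho(x)\nabla\rho(x)$ is the point of $\Gamma$ nearest to $x$.

For $\delta\le\delta_0$ the layer $\Gamma_\delta$ is then the disjoint union of
$\Gamma^+_\delta$ and $\Gamma^-_\delta$, and
\begin{equation}\label{eq:poincare}
|\Gamma^\pm_\delta|\le2\delta|\Gamma^\pm|,\qquad
\int_{\Gamma^\pm_\delta}|f|^2\dd x\le4\delta^2\int_{\Gamma^\pm_\delta}|\nabla f|^2\dd x
\quad\text{for }f\in H_0^1(\Omega).
\end{equation}
The second bound follows by integrating
$|f(\xi-sn)|^2\le\delta\int_0^\delta|\nabla f(\xi-rn)|^2\dd r$ in $\xi$ and $s$.

\begin{lemma}\label{lem:cutoff}
For $0<\delta\le\delta_0$ there is a divergence-free field
$W\in C^1([0,T]\times\bar\Omega)$ such that $W=0$ in $\Gamma_{\delta/3}$, $W=V$ in
$\Omega\setminus\Gamma_\delta$, and
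\begin{equation}\label{eq:W}
|W|+|\partial_tW|\le C,\qquad
|\nabla W|\le\frac{c\Vb}{\delta}\mathbf 1_{\Gamma^-_\delta}+C .
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac13]$ and to $0$ on
$[\frac23,\infty)$, and let $g(s)=s\chi(s/\delta)$. Define a smooth map
$\Phi:\bar\Omega\to\bar\Omega$ by
\[
\Phi(x)=x-g(\rho(x))\nabla\rho(x)\quad\text{if }\rho(x)<\delta,\qquad
\Phi(x)=x\quad\text{otherwise.}
\]
For $x\in\Gamma_\delta$, the point $\Phi(x)$ lies on the segment from $x$ to
$\pi(x)$, and $\Phi=\pi$ in $\Gamma_{\delta/3}$. Since $|g|\le\delta$, $|g'|\le c$
and $|g''|\le c/\delta$, the bounds on $\rho$ give
\begin{equation}\label{eq:Phi}
|\nabla\Phi|\le c,\qquad|\nabla^2\Phi|\le c/\delta .
\end{equation}
At each time, define $W=(W_1,\dots,W_d)$ by
\begin{equation}\label{eq:piola}
W_i=\det\big(\partial_1\Phi,\dots,\partial_{i-1}\Phi,\ V\circ\Phi,\
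\partial_{i+1}\Phi,\dots,\partial_d\Phi\big).
\end{equation}
This field is $C^1$, and it equals $V$ outside $\Gamma_\delta$, where $\Phi$ is the
identity. In $\Gamma_{\delta/3}$ the map $\Phi$ takes its values in $\Gamma$, so
each $\partial_j\Phi$ is tangent to $\Gamma$ at the point $\Phi(x)$. By
\eqref{eq:V}, so is $V\circ\Phi$. The $d$ columns in \eqref{eq:piola} then lie in a
space of dimension $d-1$, and $W=0$.

To compute $\dv W=\sum_i\partial_iW_i$, differentiate column by column. For
$i\ne j$, the derivative $\partial_i\partial_j\Phi$ occurs in two determinants, one
from $\partial_iW_i$ and one from $\partial_jW_j$. They differ by an exchange of
two columns, so they cancel. With $B$ the Jacobian matrix of $V$ evaluated at
$\Phi(x)$, the remaining terms give
\[
\dv W=\sum_{i=1}^d\det(\partial_1\Phi,\dots,B\,\partial_i\Phi,\dots,\partial_d\Phi)
=(\tr B)\det(\partial_1\Phi,\dots,\partial_d\Phi)=0,
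\]
because $\tr B=(\dv V)\circ\Phi=0$.

Finally, \eqref{eq:Phi} and \eqref{eq:piola} give $|W|+|\partial_tW|\le C$ and
$|\nabla W|\le c\delta^{-1}|V\circ\Phi|+C$. In $\Gamma_\delta$ we have
$|V\circ\Phi|\le|V\circ\pi|+C\delta\le\Vb\mathbf 1_{\Gamma^-_\delta}+C\delta$ by
\eqref{eq:V}. Outside $\Gamma_\delta$ we have $|\nabla W|=|\nabla V|\le C$. This
proves \eqref{eq:W}.
\end{proof}

\section{Boundary work estimate}\label{sec:work}

From now on we abbreviate
\[
A=ST\Ub\Vb^2,\qquad
D(t)=\nu\int_0^t\!\!\int_{\Gamma^-_{\nu/\Ub}}|\nabla u|^2\dd x\dd s .
\]

\begin{proposition}\label{prop:work}
There is an absolute constant $c_0\ge1$ such that, for all $\theta>0$ and
$t\in[0,T]$,
\[
2|\Lambda_t(V)|\le\theta D(t)
+c_0\Big(\frac1\theta+\frac\beta{\theta^2}\Big)A+C\nu^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\delta=a\nu/\Ub$, with $a\in(0,1]$ to be chosen. Take $W$ from
Lemma~\ref{lem:cutoff} and set $Z=V-W$. Then $Z$ vanishes outside $\Gamma_\delta$
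and obeys the bounds \eqref{eq:W}. Since $\Lambda_t(W)=0$ by \eqref{eq:weak},
\begin{equation}\label{eq:layer}
\Lambda_t(V)=\Lambda_t(Z)
=(v,Z)\Big|_0^t+\int_0^t\!\!\int_{\Gamma_\delta}J\dd x\dd s,
\end{equation}
where $J=\nu\nabla u:\nabla Z-v\cdot(\partial_tZ+u\cdot\nabla Z)+G\cdot Z$. By
\eqref{eq:apriori}, the first term is at most
$C|\Gamma_\delta|^{1/2}\le C\nu^{1/2}$ in absolute value.

We estimate $J$ in terms of $h=|\nabla u|+|v|/\delta$. Apply \eqref{eq:poincare}
to $v$, and use $|\nabla v|\le|\nabla u|+C$, $\delta\le\nu/\Ub$ and
\eqref{eq:apriori}. This gives
\begin{equation}\label{eq:h}
H:=\nu\int_0^t\!\!\int_{\Gamma^-_\delta}h^2\dd x\dd s\le cD(t)+C\nu\delta,\qquad
\nu\int_0^t\!\!\int_{\Gamma_\delta}h^2\dd x\dd s\le C .
\end{equation}
From its definition,
\[
|J|\le\big(\nu|\nabla u|+|u||v|\big)|\nabla Z|+C(1+|v|).
\]
In $\Gamma^-_\delta$ we have $|u|\le\Ub+C\delta+|v|$ and $\Ub\le\nu/\delta$, so
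\[
\nu|\nabla u|+|u||v|\le\nu h+\delta^2h^2+C\delta|v| .
\]
In all of $\Gamma_\delta$ we have $\nu|\nabla u|+|v|\le C\nu h$ and
$|u|\le C+|v|$. The bound \eqref{eq:W} for $\nabla Z$ therefore yields
\[
|J|\le c\Big(\frac{\nu\Vb}{\delta}\,h+\Vb\delta\,h^2\Big)\mathbf 1_{\Gamma^-_\delta}
+C(1+\nu^2h^2)\qquad\text{in }\Gamma_\delta .
\]
By \eqref{eq:h}, the integral of the last term over $(0,t)\times\Gamma_\delta$ is
at most $C\nu$. For the other two terms, the Cauchy--Schwarz inequality and
$|\Gamma^-_\delta|\le2S\delta$ give
\begin{align*}
\frac{\nu\Vb}{\delta}\int_0^t\!\!\int_{\Gamma^-_\delta}h\dd x\dd s
&\le\frac{\nu\Vb}{\delta}\,(2ST\delta)^{1/2}\Big(\frac H\nu\Big)^{1/2}
=\Big(\frac{2AH}{a}\Big)^{1/2},\\
\Vb\delta\int_0^t\!\!\int_{\Gamma^-_\delta}h^2\dd x\dd s
&=a\,\frac{\Vb}{\Ub}\,H\le a\beta H .
\end{align*}
We insert these bounds into \eqref{eq:layer}, and use \eqref{eq:h} together with
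$\nu\delta/a=\nu^2/\Ub$. For an absolute constant $c_*\ge1$ we obtain
\begin{equation}\label{eq:a}
2|\Lambda_t(V)|\le c_*\Big(\frac{AD(t)}{a}\Big)^{1/2}+c_*a\beta D(t)+C\nu^{1/2}.
\end{equation}
Now choose $a=(1+2c_*\beta/\theta)^{-1}$. Then $c_*a\beta\le\theta/2$, and by
Young's inequality the first term on the right is at most
\[
\frac\theta2D(t)+\frac{c_*^2A}{2\theta a}
=\frac\theta2D(t)+\Big(\frac{c_*^2}{2\theta}+\frac{c_*^3\beta}{\theta^2}\Big)A .
\]
The proposition follows with $c_0=c_*^3$.
\end{proof}

\begin{remark}
Suppose that $\Vb$ and $D(t)$ are positive. Taking $\beta=\Vb/\Ub$ and
$a^3=\min\{1,A/(\beta^2D(t))\}$ in \eqref{eq:a} gives
\[
|\Lambda_t(V)|\le c\,\Vb(ST)^{1/3}D(t)^{2/3}
+c\,\Ub^{1/2}\Vb(ST)^{1/2}D(t)^{1/2}+C\nu^{1/2}.
\]
This is the key estimate \cite[Proposition 4.1]{YMMV}, with the work defined by
\eqref{eq:Lambda} and with an explicit rate for the remainder.
\end{remark}

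\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the bounded function
\[
Y(t)=\norm{w(t)}^2+\frac\nu2\int_0^t\norm{\nabla u}^2\dd s+F(t).
\]
For any $\theta>0$ we have
$\theta D(t)\le\frac\nu2\int_0^t\norm{\nabla u}^2\dd s+(\theta-\frac12)_+D(T)$.
Lemma~\ref{lem:rel} and Proposition~\ref{prop:work} thus give
\[
Y(t)\le2\int_0^t\norm{\nabla\uE}_{L^\infty(\Omega)}Y\dd s
+\big(\theta-\tfrac12\big)_+D(T)
+c_0\Big(\frac1\theta+\frac\beta{\theta^2}\Big)A+r_\nu,
\]
where $r_\nu=\norm{u_\nu^0-\uE^0}^2+C\nu^{1/2}$ tends to $0$ with $\nu$. By
Gr\"onwall's lemma and the first condition in \eqref{eq:hyp},
\begin{equation}\label{eq:final}
\sup_{[0,T]}Y\le K\Big[\big(\theta-\tfrac12\big)_+D(T)
+c_0\Big(\frac1\theta+\frac\beta{\theta^2}\Big)A+r_\nu\Big].
\end{equation}

For the upper bounds, take $\theta=\frac12$. Then
$\limsup_{\nu\to0}\sup_{[0,T]}Y\le4c_0K(1+\beta)A$. The bounds on the total
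dissipation and on $\norm{u_\nu-\uE}_{L^\infty(0,T;L^2(\Omega))}^2$ follow, with
\[
c_2=8c_0K(1+\beta).
\]

For the lower bound, take $\theta=4c_0K(1+\sqrt{\beta\gamma})/\gamma$. Since
$c_0K\ge1$, we have $c_0K/\theta\le\gamma/4$ and $c_0K\beta/\theta^2\le\gamma/16$.
The second condition in \eqref{eq:hyp} and \eqref{eq:final} then give
\[
\gamma A\le F(T)\le Y(T)\le K\theta D(T)+\frac\gamma2A+Kr_\nu .
\]
Hence $\liminf_{\nu\to0}D(T)\ge c_1A$, with
\[
c_1=\frac{\gamma}{2K\theta}=\frac{\gamma^2}{8c_0K^2(1+\sqrt{\beta\gamma})}.
\]
The middle inequality of the theorem holds because
$\Gamma^-_{\nu/\Ub}\subset\Omega$.
\end{proof}

\begin{remark}
The statement of the theorem in \cite{YMMV} leaves $c_1$ and $c_2$ unspecified.
The values displayed at the end of the proof there have the same form as ours,
except that $c_1$ contains $K$ in place of $K^2$. In the argument above, one
factor of $K$ comes from the choice of $\theta$ and the other from Gr\"onwall's
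lemma.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} C.~Bardos and E.~S. Titi,
\emph{Mathematics and turbulence: where do we stand?},
J. Turbul. \textbf{14} (2013), 42--76.

\bibitem{DC} C.~R. Doering and P.~Constantin,
\emph{Energy dissipation in shear driven turbulence},
Phys. Rev. Lett. \textbf{69} (1992), 1648--1651.

\bibitem{DSW} C.~R. Doering, E.~A. Spiegel, and R.~A. Worthing,
\emph{Energy dissipation in a shear layer with suction},
Phys. Fluids \textbf{12} (2000), 1955--1968.

\bibitem{EG} A.~Ern and J.-L. Guermond,
\emph{Mollification in strongly Lipschitz domains with application to continuous
and discrete de Rham complexes},
Comput. Methods Appl. Math. \textbf{16} (2016), 51--75.

\bibitem{GHT} G.-M. Gie, M.~Hamouda, and R.~Temam,
\emph{Asymptotic analysis of the Navier--Stokes equations in a curved domain with
a non-characteristic boundary},
Netw. Heterog. Media \textbf{7} (2012), 741--766.

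\bibitem{Hopf} E.~Hopf,
\emph{Ein allgemeiner Endlichkeitssatz der Hydrodynamik},
Math. Ann. \textbf{117} (1941), 764--775.

\bibitem{Kato} T.~Kato,
\emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with
boundary}, Seminar on Nonlinear Partial Differential Equations,
Math. Sci. Res. Inst. Publ., vol.~2, Springer, 1984, pp.~85--98.

\bibitem{MM} Y.~Maekawa and A.~Mazzucato,
\emph{The inviscid limit and boundary layers for Navier--Stokes flows},
arXiv:1610.05372.

\bibitem{MWW} A.~L. Mazzucato, D.~Wang, and W.~Wei,
\emph{On the vanishing viscosity limit for incompressible flows with
inflow/outflow boundary conditions}, arXiv:2510.01101.

\bibitem{QE} H.~Quan and G.~L. Eyink,
\emph{Inertial momentum dissipation for viscosity solutions of Euler equations:
external flow around a smooth body}, arXiv:2206.05325.

\bibitem{TW} R.~Temam and X.~Wang,
\emph{Boundary layers associated with incompressible Navier--Stokes equations:
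the noncharacteristic boundary case},
J. Differential Equations \textbf{179} (2002), 647--686.

\bibitem{VY23} A.~F. Vasseur and J.~Yang,
\emph{Boundary vorticity estimates for Navier--Stokes and application to the
inviscid limit}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2110.02426.

\bibitem{VY24} A.~F. Vasseur and J.~Yang,
\emph{Layer separation of the 3D incompressible Navier--Stokes equation in a
bounded domain}, Comm. Partial Differential Equations \textbf{49} (2024);
arXiv:2303.05236.

\bibitem{Wang} X.~Wang,
\emph{Time averaged energy dissipation rate for shear driven flows in
$\mathbb R^n$}, Phys. D \textbf{99} (1997), 555--563.

\bibitem{YMMV} J.~Yang, V.~R. Martinez, A.~L. Mazzucato, and A.~F. Vasseur,
\emph{Energy dissipation near the outflow boundary in the vanishing viscosity
limit}, arXiv:2410.13127.

\end{thebibliography}

\end{document}
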